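\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Riemannian Anosov extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Erchenko and Gogolev proved that a compact Riemannian manifold with strictly convex spherical boundary, no conjugate points and hyperbolic trapped set is a domain in a closed manifold with Anosov geodesic flow. We give a short proof, in which their analysis of Jacobi fields is replaced by one inequality for the index form. We also show by an example that, for the theorem to hold, a boundary point conjugate to infinity must be counted as a conjugate point.
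\end{abstract}
\maketitle

\section{Introduction}

We say that a closed Riemannian manifold is \emph{Anosov} when its geodesic flow is uniformly hyperbolic. Negative curvature is sufficient for this but not necessary: Eberlein \cite{E73} gave an example with a flat disk, and Gulliver \cite{G75} gave examples with positively curved caps. Chen, Erchenko and Gogolev \cite{CEG23} showed that far more general pieces occur in Anosov manifolds. The purpose of this paper is to give a short proof of their theorem.

Let $(\Sigma,g)$ be a compact Riemannian manifold with boundary, of dimension $n\ge2$. Its boundary is \emph{strictly convex} if all principal curvatures are positive. Its \emph{trapped set} consists of the unit vectors tangent to geodesics $\R\to\Sigma$. The initial point of a geodesic $[0,\infty)\to\Sigma$ is \emph{conjugate to infinity} if some nonzero bounded Jacobi field vanishes there. We say that $\Sigma$ has \emph{no conjugate points} if it has neither a pair of conjugate points nor a point conjugate to infinity.

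\begin{thmintro}[{\cite[Theorem A]{CEG23}}]\label{thm:A}
Suppose that a compact smooth Riemannian manifold $(\Sigma,g)$ has no conjugate points and a hyperbolic (possibly empty) trapped set, and that its boundary components are strictly convex and diffeomorphic to spheres. Then $(\Sigma,g)$ embeds isometrically in a closed Anosov manifold $(\Sigma^{ext},g^{ext})$ of the same dimension.
\end{thmintro}

Neither $\Sigma$ nor $\partial\Sigma$ has to be connected. Points conjugate to infinity are not mentioned in \cite{CEG23}. The next statement, which is not used in the proof of Theorem~\ref{thm:A}, shows that excluding them loses no manifold for which the conclusion holds, and that they do have to be excluded.

\begin{propintro}\label{prop:B}
\leavevmode
\begin{enumerate}
\item If a point of $\Sigma$ is conjugate to infinity, then every Riemannian $n$-manifold containing $\Sigma$ in its interior has a pair of conjugate points. In particular, $\Sigma$ is not a domain in an Anosov manifold.
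\item There is an annulus with strictly convex boundary, hyperbolic trapped set and no pair of conjugate points, in which a boundary point is conjugate to infinity.
\end{enumerate}
\end{propintro}

\begin{remark*}
Thus the theorem is false if only pairs of conjugate points are forbidden. The same applies to \cite[Lemma 2.3]{G17}, which says that a neighborhood of $\Sigma$ has no conjugate points, and from which the construction in \cite[\S8.1]{CEG23} starts. By Proposition~\ref{prop:B}(1) and Lemma~\ref{lem:nbhd}, our reading of the hypothesis is equivalent to the existence of such a neighborhood. It is therefore exactly the hypothesis used in \cite{CEG23}. If the trapped set is empty, there is no geodesic $[0,\infty)\to\Sigma$ and the two readings agree.
\end{remark*}

The original proof has two long parts. The first builds a collar joining $\partial\Sigma$ to a metric of constant negative curvature \cite[\S\S5--7]{CEG23}. The second follows the logarithmic derivative of a Jacobi field through the successive regions of the extension. It relies on extending the stable and unstable bundles to a neighborhood of the trapped set, and on a case analysis of itineraries \cite[\S\S2, 4, 8]{CEG23}. Guedes Bonthonneau \cite{GB26} simplified the first part and treated other boundaries, while relying on \cite{CEG23} for the second. Related collars for negatively curved $\Sigma$ appear in \cite{PV20,WZ26}.

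Our contribution is a replacement for the second part. The collar below is that of \cite{GB26}. The gluing into a hyperbolic manifold, the bound on travel time and the appeal to Eberlein's criterion come from \cite{CEG23}. We reprove everything we need from these two papers. The index form is a classical tool in the study of hyperbolicity; see for instance \cite{K74,CI99}.

\subsection{Outline of the proof}
A geodesic segment in $\Sigma$, however long, can be prolonged by a fixed amount without creating conjugate points. Hence its index form is bounded below by a boundary term $-Q(|V(a)|^2+|V(b)|^2)$, where $Q$ depends only on $\Sigma$. We choose the extension so that, outside $\Sigma$, the curvature is very negative except in a layer which geodesics cross quickly. Each excursion outside $\Sigma$ then contributes at least $(2Q+1)\max|V|^2$, which exceeds the two adjacent boundary terms. Summing gives
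\[
I(V)\ge|V(s)|^2\qquad\text{whenever }\gamma(s)\notin\Sigma
\]
for every compactly supported perpendicular field $V$ along a geodesic $\gamma$. This excludes both conjugate points and bounded Jacobi fields along geodesics that leave $\Sigma$. Along the other geodesics, bounded Jacobi fields are excluded by hypothesis.

\subsection{Organization}
Section~\ref{sec:prelim} recalls the classical results we use. Section~\ref{sec:inside} contains the estimate inside $\Sigma$, and Section~\ref{sec:collar} the collar. Theorem~\ref{thm:A} is proved in Section~\ref{sec:ext} and Proposition~\ref{prop:B} in the appendix.

\section{Preliminaries}\label{sec:prelim}

Geodesics are parametrized by arc length $s$. Vector fields along a geodesic, including Jacobi fields, are continuous, piecewise smooth and perpendicular to it.

\subsection{The index form}
For a field $V$ along $\gamma$ and an interval $E$, put
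\[
I_E(V)=\int_E\Big(|V'|^2-\langle R(V,\gamma')\gamma',V\rangle\Big)\,ds,\qquad I=I_\R .
\]
We use the index lemma and Jacobi's theorem \cite[Chapters 10 and 11]{dC92} in the following form.
\begin{enumerate}
\item[(I1)] If $\gamma|_{[a,b]}$ has no pair of conjugate points and $V(a)=V(b)=0$, then $I_{[a,b]}(V)\ge0$.
\item[(I2)] If $\gamma$ is defined on $\R$ and $I(V)\ge0$ for every compactly supported $V$, then $\gamma$ has no pair of conjugate points.
\end{enumerate}
If $J$ is a Jacobi field and $\chi$ a function, the integrand of $I_E(\chi J)$ is $\chi'^2|J|^2+(\chi^2\langle J,J'\rangle)'$. Hence
\begin{equation}\label{eq:cutoff}
I_E(\chi J)=\int_E\chi'^2|J|^2\,ds\qquad\text{if $\chi J$ vanishes at both ends of $E$.}
\end{equation}

\subsection{Hyperbolicity}
Let $C$ bound the curvature tensor. If a Jacobi field satisfies $|J|\le1$ on an interval of length $\ell$, then on that interval $|J''|\le C$, and so
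\begin{equation}\label{eq:derivative}
|J'|\le 2/\ell+C\ell .
\end{equation}
A Jacobi field bounded on $\R$ therefore corresponds to a vector $(J(0),J'(0))$ with bounded orbit under the differential of the geodesic flow. Over a hyperbolic set such a vector has no stable or unstable component, so it is tangent to the flow. Since $J$ is perpendicular, it is zero. This gives the only consequence of the hyperbolicity of the trapped set that we need.
\begin{enumerate}
\item[(H)] Every bounded Jacobi field along a geodesic $\R\to\Sigma$ is zero.
\end{enumerate}
For closed manifolds there is a converse.

\begin{theorem}[{Eberlein \cite[Theorem 3.2]{E73}}]\label{thm:eberlein}
A closed Riemannian manifold with no pair of conjugate points is Anosov if no nonzero perpendicular Jacobi field is bounded on $\R$.
\end{theorem}

\section{An index estimate for geodesics in the domain}\label{sec:inside}

Let $(\Sigma,g)$ be as in Theorem~\ref{thm:A}. Extend $g$ smoothly past the boundary in any way, and for small $\delta>0$ let $\Sigma^\delta$ be the closed $\delta$-neighborhood of $\Sigma$. The following is \cite[Lemma 2.3]{G17}, with a proof that uses hyperbolicity only through (H).

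\begin{lemma}\label{lem:nbhd}
For some $\delta_0>0$, no geodesic in $\Sigma^{\delta_0}$ has a pair of conjugate points.
\end{lemma}

\begin{proof}
Otherwise there are geodesics $\gamma_i\colon[a_i,b_i]\to\Sigma^{\delta_i}$, with $\delta_i\to0$, and nonzero Jacobi fields $J_i$ vanishing at $a_i$ and $b_i$. Shift and scale so that $\max|J_i|=|J_i(0)|=1$. The curvature is bounded, so $b_i-a_i$ is bounded away from zero, and $J_i'(0)$ is bounded by \eqref{eq:derivative}. Along a subsequence, $\gamma_i'(0)$, $J_i(0)$ and $J_i'(0)$ converge, $a_i\to a\ge-\infty$ and $b_i\to b\le\infty$. The limit is a geodesic in $\Sigma$ with a nonzero Jacobi field which is bounded on $(a,b)$ and vanishes at each finite endpoint. If both endpoints are infinite, this contradicts (H). Otherwise it contradicts the absence of conjugate points.
\end{proof}

\begin{proposition}\label{prop:inside}
There is $Q>0$ such that every field $V$ along every geodesic $\gamma\colon[a,b]\to\Sigma$ satisfies
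\[
I_{[a,b]}(V)\ge-Q\big(|V(a)|^2+|V(b)|^2\big).
\]
\end{proposition}

\begin{proof}
Prolong $\gamma$ to $[a-\delta_0,b+\delta_0]$; it stays in $\Sigma^{\delta_0}$. On each added interval, extend $V$ as a parallel field times the affine function which equals $1$ at the inner end and $0$ at the outer end. These intervals contribute at most $Q|V(a)|^2$ and $Q|V(b)|^2$ to the index form, where $Q=1/\delta_0+C\delta_0$ and $C$ bounds the curvature tensor of $\Sigma^{\delta_0}$. The total is nonnegative by Lemma~\ref{lem:nbhd} and (I1).
\end{proof}

The inequality involves only the metric on $\Sigma$. It remains true, with the same $Q$, however we change the metric outside $\Sigma$.

\section{Deformation to constant negative curvature}\label{sec:collar}

Let $S=\partial\Sigma$, and let $h$ be a metric on $S$ for which every component is a unit round sphere. The construction in this section follows \cite[\S1 of the arXiv version]{GB26}.

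\begin{proposition}\label{prop:collar}
There are constants $\delta,\lambda,K_0>0$ with the following property. For all large $\kappa$ there are a smooth metric $G=dt^2+G_t$ on $[0,3\delta]\times S$ and a number $\eps\in(0,\delta/2)$, with $\eps\to0$ as $\kappa\to\infty$, such that:
\begin{enumerate}
\item[(a)] $G$ continues $g$ smoothly across $\{0\}\times S=\partial\Sigma$, and $G_t=\kappa^{-2}\sinh^2(\kappa t)\,h$ for $t\ge2\delta$;
\item[(b)] the slices $\{t\}\times S$ with $t\le\delta$ have principal curvatures at least $\lambda$;
\item[(c)] the sectional curvatures are at most $K_0$ everywhere, and at most $K_0-\kappa^2$ where $t\ge\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be the distance to $\Sigma$. By strict convexity, for small $\delta,\lambda>0$ the extension chosen in Section~\ref{sec:inside} has the form $dt^2+g_t$ on $[0,3\delta]\times S$, with $\partial_tg_t\ge2\lambda g_t$. Choose $D>0$ with $D^2h\ge g_t$ for all $t$. Choose a smooth nonincreasing function $\rho$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,3\delta]$. Put
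\[
h_t=\rho(t)g_t+(1-\rho(t))D^2h,\qquad\text{so that}\qquad \partial_th_t=\rho\,\partial_tg_t-\rho'(D^2h-g_t)\ge0 .
\]
The operator $A=\frac12h_t^{-1}\partial_th_t$ satisfies $A\ge0$ everywhere and $A\ge\lambda$ for $t\le\delta$.

Fix a smooth convex function $\Phi$ with $\Phi(x)=1$ for $x\le1/2$ and $\Phi(x)=x$ for $x\ge2$. Define
\[
G_t=f(t)^2h_t,\qquad f(t)=\Phi\Big(\frac{\sinh\kappa t}{D\kappa}\Big),\qquad \eps=\frac{\operatorname{arcsinh}(2D\kappa)}{\kappa}.
\]
Then $f\ge1$, $f'\ge0$ and $f''\ge0$. Also $f=1$ near $t=0$, and $f=\sinh(\kappa t)/(D\kappa)$ for $t\ge\eps$. This gives (a). The shape operator of a slice is $A+p$, where $p=f'/f\ge0$. This gives (b).

For (c), let $T=\partial_t$, and let $X,Y$ be $G$-orthonormal and tangent to a slice. Since $f$ is constant on the slice, $G_t$ and $h_t$ have the same Levi-Civita connection $\nabla$. The Riccati, Gauss and Codazzi equations, together with $A\ge0$, give
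\begin{align*}
K(T,Y)&=-G\big((\partial_tA+A^2+2pA)Y,Y\big)-f''/f\le C-f''/f,\\
K(X,Y)&\le f^{-2}K_{h_t}(X,Y)-p^2\le C-p^2,\\
|G(R(X,Y)Y,T)|&=\big|G\big((\nabla_XA)Y-(\nabla_YA)X,Y\big)\big|\le C/f\le C.
\end{align*}
Here $C>0$ depends only on the family $h_t$, hence not on $\kappa$. Every tangent plane has an orthonormal basis of the form $Y$, $\cos\alpha\,T+\sin\alpha\,X$ (for $n=2$ only the first line is needed). Its curvature is thus at most $2C-\min\{f''/f,p^2\}$. The minimum is nonnegative everywhere, and equals $\kappa^2$ for $t\ge\eps$. Take $K_0=2C$.
\end{proof}

\section{The Anosov extension}\label{sec:ext}

\subsection{The closed manifold}
Closed hyperbolic $n$-manifolds exist \cite{B63}, and their fundamental groups are residually finite \cite{M40}. Such a manifold has finitely many closed geodesics below any given length, and a normal subgroup of finite index avoids the corresponding conjugacy classes. So it has finite covers of arbitrarily large injectivity radius.

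Given $\kappa$, we can therefore find a closed manifold of curvature $-\kappa^2$ containing disjoint embedded closed balls of radius $3\delta$, one for each component of $S$. Remove the concentric open balls of radius $2\delta$. By Proposition~\ref{prop:collar}(a), polar coordinates identify the remaining shells isometrically with $([2\delta,3\delta]\times S,G)$. Gluing in $\Sigma\cup([0,3\delta]\times S)$ along these shells produces a closed smooth Riemannian manifold $(\Sigma^{ext},g^{ext})$ containing $(\Sigma,g)$. We show that it is Anosov for large $\kappa$.

Write $\mathcal D=\Sigma^{ext}\setminus\operatorname{int}\Sigma$ and $\mathcal C=[0,\eps]\times S$. The curvature is at most $K_0$ on $\mathcal C$ and at most $K_0-\kappa^2$ on $\mathcal D\setminus\mathcal C$. The constants $Q,\delta,\lambda,K_0$ do not depend on $\kappa$.

\subsection{Travel time and index estimate outside the domain}
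An \emph{excursion} of a geodesic $\gamma\colon\R\to\Sigma^{ext}$ is a connected component of the open set $\{s:\gamma(s)\notin\Sigma\}$.

\begin{lemma}\label{lem:time}
Every excursion has length at least $\delta$. A geodesic segment in $\mathcal D$ of length at most $\delta/2$ spends time at most $\tau=\lambda^{-1}\sqrt{8(e^{\lambda\eps}-1)}$ in $\mathcal C$.
\end{lemma}

\begin{proof}
Along a geodesic in $[0,\delta]\times S$, Proposition~\ref{prop:collar}(b) gives $t''=\operatorname{Hess}t\,(\gamma',\gamma')\ge\lambda(1-t'^2)$. Hence $y=e^{\lambda t}$ satisfies $y''\ge\lambda^2y\ge\lambda^2$. An excursion shorter than $\delta$ would stay in this region, with $y=1$ at its ends and $y>1$ in between. This contradicts the convexity of $y$.

A segment in $\mathcal D$ of length at most $\delta/2$ which meets $\mathcal C$ also stays in this region. If it lies in $\mathcal C$ at two times $d$ apart, then halfway between them $1\le y\le e^{\lambda\eps}-\lambda^2d^2/8$. So $d\le\tau$.
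\end{proof}

\begin{proposition}\label{prop:outside}
If $\kappa$ is large, then every field $V$ along every geodesic segment $\gamma\colon E\to\mathcal D$ of length at least $\delta/4$ satisfies
\[
I_E(V)\ge(2Q+1)\max_E|V|^2 .
\]
\end{proposition}

\begin{proof}
By subdividing, we may assume that $\delta/4\le|E|\le\delta/2$. Put $N=\max\{4/\delta,\,4Q+4\}$ and $m=\max_E|V|^2$. Then
\[
m\le\frac1{|E|}\int_E|V|^2+2\int_E|V||V'|\le\frac2N\int_E\big(|V'|^2+N^2|V|^2\big).
\]
Since $\tau\to0$ as $\kappa\to\infty$, for large $\kappa$ we have $\kappa^2\ge K_0+N^2$ and $(K_0+N^2)\tau\le1$. By Lemma~\ref{lem:time}, the curvature along $\gamma$ is at most $-N^2$, except on a set of measure at most $\tau$, where it is at most $K_0$. Therefore
\[
I_E(V)\ge\int_E\big(|V'|^2+N^2|V|^2\big)-(K_0+N^2)\tau m\ge\Big(\frac N2-1\Big)m\ge(2Q+1)m.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
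Fix $\kappa$ as in Proposition~\ref{prop:outside}. Let $V$ be a compactly supported field along a geodesic $\gamma\colon\R\to\Sigma^{ext}$. We claim that
\begin{equation}\label{eq:main}
I(V)\ge0,\qquad\text{and}\qquad I(V)\ge|V(s)|^2\quad\text{whenever }\gamma(s)\notin\Sigma .
\end{equation}
By Lemma~\ref{lem:time}, the support of $V$ lies in an interval $[a,b]$ whose intersection with each excursion is empty or has length at least $\delta$. Let $E_1,\dots,E_k$, with $k\ge0$, be the closures of the nonempty intersections. The rest of $[a,b]$ consists of finitely many intervals on which $\gamma$ lies in $\Sigma$. Apply Proposition~\ref{prop:inside} to these. Each resulting boundary term occurs either at $a$ or $b$, where $V=0$, or at one of the two ends of some $E_i$. Proposition~\ref{prop:outside} now gives
\[
I(V)\ge\sum_{i=1}^k\Big(I_{E_i}(V)-2Q\max_{E_i}|V|^2\Big)\ge\sum_{i=1}^k\max_{E_i}|V|^2,
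\]
which proves \eqref{eq:main}.

By \eqref{eq:main} and (I2), $\Sigma^{ext}$ has no pair of conjugate points. Let $J$ be a bounded Jacobi field along $\gamma$. If $\gamma$ stays in $\Sigma$, then $J=0$ by (H). Otherwise put $\chi_L(s)=\max\{0,1-|s|/L\}$. Whenever $\gamma(s)\notin\Sigma$, \eqref{eq:main} and \eqref{eq:cutoff} give
\[
\chi_L(s)^2|J(s)|^2\le I(\chi_LJ)\le\frac2L\sup|J|^2 .
\]
Letting $L\to\infty$, we see that $J$ vanishes on an excursion, and hence identically. By Theorem~\ref{thm:eberlein}, $\Sigma^{ext}$ is Anosov. \qed

\appendix
\section{Points conjugate to infinity}

\subsection{Proof of Proposition~\ref{prop:B}(1)}
The argument is classical; compare \cite{K74}. Let $J\ne0$ be a bounded Jacobi field along $\gamma\colon[0,\infty)\to\Sigma$ with $J(0)=0$. In the larger manifold, $\gamma$ extends to $[-d,\infty)$ for some $d>0$. Let $V_L$ equal $\chi_LJ$ for $s\ge0$ and zero for $s\le0$. Fix a field $W$ supported in $(-d,1)$ with $W(0)=J'(0)$. By \eqref{eq:cutoff} and integration by parts,
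\[
\lim_{L\to\infty}I_{[-d,L]}(V_L+\eta W)=-2\eta|J'(0)|^2+\eta^2I_{[-d,1]}(W).
\]
This is negative for small $\eta>0$, so $\gamma$ has a pair of conjugate points by (I1). Anosov manifolds have no such pairs \cite{K74}. \qed

\smallskip
The argument needs room to prolong $\gamma$ backwards. So the absence of conjugate pairs in $\Sigma$ prevents interior points from being conjugate to infinity, but says nothing about boundary points. The proof of \cite[Lemma 2.3]{G17} uses this conclusion at boundary points as well.

\subsection{Proof of Proposition~\ref{prop:B}(2)}
We place a thin lens on a geodesic which spirals into a hyperbolic cylinder.

\smallskip
\noindent\textbf{Step 1: The metric.}
On $\R\times(\R/2\pi\mathbb Z)$ let $g_0=dr^2+\cosh^2r\,d\theta^2$. The function $P(v)=g_0(v,\partial_\theta)$ is constant along $g_0$-geodesics. Let $\Sigma=\{|r|\le r_0+2\sin\theta\}$ with $r_0$ large. Its boundary is strictly convex, as its geodesic curvature tends to $1$ when $r_0\to\infty$. On the boundary component in $\{r>0\}$, the inward unit normal has $P$ close to $2\cos\theta$, so it has $P=1$ somewhere. The geodesic $\gamma$ with this initial vector satisfies $r'=-\tanh r$ and stays in $\Sigma$ for all $s\ge0$.

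Take Fermi coordinates near $\gamma([-1,4])$, so that $\gamma(s)=(s,0)$ and $g_0=\cosh^2y\,dx^2+dy^2$. In this chart $\Sigma\subset\{x\ge0\}$, because $\{x=0\}$ is a geodesic tangent to $\partial\Sigma$.

Let $k\ge0$ be a smooth function which is positive exactly on $(1,2)$. Let $j_0$ solve $j_0''=(1-k)j_0$, $j_0(0)=0$, $j_0'(0)=1$. As $k$ is scaled up from zero, $j_0'(2)/j_0(2)$ runs from $\coth2$ to $-\infty$ before $j_0$ acquires a zero in $(0,2]$. Choose the scale at which it equals $-1$. Then $j_0>0$ on $(0,\infty)$, and $j_0$ is a multiple of $e^{-s}$ for $s\ge2$.

Below, $c,C>0$ denote varying constants which do not depend on the small parameters $w$ and $\eta_0$. Choose $\psi\in C_c^\infty(\R)$ with $\psi(0)=\psi'(0)=0$, $\psi''(0)=1$ and $\psi''(z)\le1-c\min\{z^2,1\}$. For example, cut off $\frac12z^2e^{-z^2}$ far from the origin. Put
\[
g_w=B^2dx^2+dy^2,\qquad B=\cosh y-w^2k(x)\psi(y/w).
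\]
This changes $g_0$ only in a strip of width $O(w)$ around $\gamma([1,2])$, and $g_w\to g_0$ in $C^1$ as $w\to0$. We have $|B_y|\le C|y|$ and $|B-1|\le Cy^2$. The curvature $K=-B_{yy}/B$ is bounded uniformly in $w$, and for small $w$
\begin{equation}\label{eq:lens}
K+1=\frac{k(x)}B\,(\psi''-w^2\psi)(y/w)\le k(x)\big(1-c\min\{y^2/w^2,1\}\big).
\end{equation}
The curve $\gamma$ is still a unit speed geodesic, and $K=k-1$ along it. Since $j_0$ is bounded, $\gamma(0)$ is conjugate to infinity.

\smallskip
\noindent\textbf{Step 2: Geodesics entering near $\gamma$.}
Call a $g_w$-geodesic $\sigma$ \emph{special} if it can be parametrized, preserving orientation, so that $x(0)=0$, $x'(0)>0$ and $\eta:=|y(0)|+|y'(0)|\le\eta_0$. It enters $\Sigma$ at a time $s\ge0$. Let $j$ solve $j''+K(\sigma)j=0$, $j(0)=0$, $j'(0)=1$. We claim that, if $\eta_0$ and $w$ are small, then
\begin{equation}\label{eq:special}
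j>0\ \text{ on }(0,3]\qquad\text{and}\qquad j'(3)\ge-j(3).
\end{equation}
The geodesic equations give $y''=BB_yx'^2$ and $B^2x'^2+y'^2=1$, so $|y''|\le C|y|$. Hence $c\eta\le|y|+|y'|\le C\eta$ and $x(s)=s+O(\eta^2)$ on $[0,3]$. It follows that $|y|\ge c\eta$ on a subinterval of $[4/3,5/3]$ of length $c$. By \eqref{eq:lens},
\[
\Delta(s):=k(s)-1-K(\sigma(s))\ge c\,k(s)\min\{y(s)^2/w^2,1\}-C\eta^2 .
\]
In particular $K(\sigma)\le k-1+C\eta_0^2$, so Sturm comparison gives $j\ge j_0/2$ on $[0,3]$ for small $\eta_0$. Also $j\le C$ there. Since $(j'j_0-jj_0')'=\Delta\,jj_0$ and $j_0'(3)=-j_0(3)$,
\[
j_0(3)\big(j'(3)+j(3)\big)=\int_0^3\Delta\,jj_0\,ds\ge c\min\{\eta^2/w^2,1\}-C\eta^2\ge0
\]
for small $\eta_0$ and $w$. This proves \eqref{eq:special}. From now on $\eta_0$ is small and fixed, and $w\to0$.

\smallskip
\noindent\textbf{Step 3: All geodesics.}
The strip lies in the interior of $F=\Sigma\cap\{r\ge r(\gamma(5/2))\}$. The $g_0$-Hessian of $\sinh r$ is $(\sinh r)g_0$, so $\sinh r$ is uniformly strictly $g_w$-convex on $F$. Hence a maximal geodesic of $\Sigma$ meets $F$ at most in an initial arc and a final arc, of uniformly bounded length. In particular, trapped geodesics avoid $F$. The trapped set is thus still the closed geodesic $\{r=0\}$ with its two orientations, and it is hyperbolic.

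A special geodesic has left $F$ at time $3$. It has $P>1/2$ throughout, since $P$ starts near $1$, is constant outside $F$, and changes by $o(1)$ on each arc in $F$. Its reverse is therefore not special. So it suffices to exclude conjugate pairs on a maximal geodesic $\sigma$ of $\Sigma$ whose reverse is not special. Let $\sigma^+$ be the part $s\ge3$ of $\sigma$ if $\sigma$ is special, and all of $\sigma$ otherwise.

The time that $\sigma^+$ spends in the strip is $o(1)$, uniformly in $\sigma$. If not, a sequence of arcs of such $\sigma^+$ in $F$ would converge in $C^1$ to a $g_0$-geodesic spending positive time on $\gamma([1,2])$, hence running along $\gamma$. These arcs would eventually be initial arcs of special geodesics or reverses of such arcs, and both have been excluded. Thus $\int_{\sigma^+}|K+1|\,ds=o(1)$.

The logarithmic derivative $u$ of a Jacobi field along $\sigma$ satisfies $u'=1-u^2-(K+1)$. Suppose that $\sigma$ is not special. On any compact subarc, the solution starting from $u=1$ stays positive, because $u'\ge-|K+1|$ while $0\le u\le1$. This gives a Jacobi field without zeros on that subarc. Suppose that $\sigma$ is special, and take $u=j'/j$. Then $u(3)\ge-1$ by \eqref{eq:special}, and $u\ge-1$ persists while $K=-1$. On the final arc in $F$, if there is one, Gronwall's inequality gives $u\ge-1-o(1)$. So $j$ has no zero with $s>0$. In both cases, Sturm's separation theorem shows that $\sigma$ has no pair of conjugate points. \qed

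\end{document}
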